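\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Existence of an almost non-obtuse geodesic triangulation of a convex
polyhedron which has no non-overlapping unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\eps>0$ we construct a convex polyhedron $P$ and a triangulation $L$
of its surface by shortest paths between the vertices of $P$, such that all
angles of $L$ are less than $\pi/2+\eps$ and every connected unfolding of $P$
along edges of $L$ overlaps itself.
\end{abstract}

\section{Introduction}

Glue a sphere from Euclidean triangles so that the total angle at every vertex
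is less than $2\pi$. Such a surface can always be realized in space.

{\it (Alexandrov's theorem \cite{Alex}). The glued surface is isometric to the
surface of a convex polyhedron or to a doubly covered convex polygon, whose
vertices are the vertices of the triangles.}

The sides of the triangles become geodesics, but in general not edges of the
polyhedron. They are called {\it pseudo-edges}. D\"urer's problem, formulated by
Shephard \cite{She}, asks whether every convex polyhedron can be cut along edges
and laid flat in one piece without overlap. The same can be asked for
pseudo-edges.

Tarasov \cite{Tar} found a convex polyhedron and a partition of its surface into
convex geodesic polygons for which the answer is negative. His smaller example
has $19008$ vertices. Barvinok and Ghomi \cite{BG} reduced this number to $340$,
with shortest paths as pseudo-edges. In November 2026 Barish \cite{Bar} gave a
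counterexample for true edges, with $276$ vertices and triangular faces. Demaine
\cite{Dem} and Shiota and Kamata \cite{SK} then found smaller ones, down to $60$
vertices.

The natural way to save the positive statement is to restrict the angles. The
following two questions of this kind are recorded in \cite{Tar}.

Bobenko's conjecture: {\it the surface of a convex polyhedron has a
non-overlapping unfolding along its intrinsic Delaunay triangulation.}

O'Rourke's problem: {\it does every convex polyhedron with non-obtuse triangular
faces have a non-overlapping edge unfolding?}

Recall that a triangulation is Delaunay if the two angles opposite to each edge
have sum at most $\pi$. So non-obtuse triangulations are Delaunay. O'Rourke
\cite{OR18}, building on \cite{LO}, unfolded all sufficiently flat acutely
triangulated convex caps. Acutely triangulated polyhedra without a net are known
\cite{DDE}, but they have vertices of negative curvature. We know of no earlier
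convex example with an angle bound near $\pi/2$.

We prove that the partition in Tarasov's theorem can be made as close to
non-obtuse as we wish (Theorem~\ref{main}):

{\it For every $\eps>0$ there is a convex polyhedron with a triangulation by
shortest paths between its vertices, all angles of which are less than
$\pi/2+\eps$, and along which there is no connected non-overlapping unfolding.}

In particular, Bobenko's conjecture becomes false if the Delaunay inequality is
relaxed by any positive amount. The same holds for the angle bound in the
intrinsic form of O'Rourke's problem. The constant $\pi/2$ cannot be lowered
unless Bobenko's conjecture is false, and it is the exact threshold for the
underlying planar obstruction. We do not settle the case $\eps=0$ on closed
surfaces, and we do not claim that our edges are true edges.

We take two ideas from \cite{Tar}: the admissibility condition for cuts, and the
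use of a spiral to make the continuation of a cut unique. The gadgets and the
way of assembling them have to be different. In \cite{Tar,BG} each gadget is
enclosed in a triangle, which limits the cuts that can enter it. This already
forces an angle of at least $2\pi/3$ in the planar gadget
(Proposition~\ref{limits}). Instead, we force all cuts that carry appreciable
curvature to go directly to one vertex, so that they never come to the
obstruction.

Outline of the proof:
\begin{enumerate}
\item A criterion for overlapping.

It says that a cut must move away from the barycenter of the small curvatures
behind it.

\item Construction of two planar gadgets.

The {\it pointer} sends the cut from its center to a prescribed exit. In the
{\it trap} three cuts obstruct each other cyclically.

\item Construction of the counterexample.

We put a pointer at each corner of a doubly covered regular polygon, add one
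trap, and perturb the metric.

\item Discussion of the bound $\pi/2$.
\end{enumerate}

\section{Definitions}

We fix $0<\eps<1/100$ and put $\gamma=\eps/4$. The plane is identified with
$\mathbb C$, and $\langle\,,\rangle$ is the real inner product.

\begin{defn}
A {\it surface} is an oriented sphere with a simplicial triangulation $L$ by
Euclidean triangles. The {\it curvature} $\curv(v)$ is $2\pi$ minus the total
angle at the vertex $v$. A vertex of zero curvature is {\it flat}. A
triangulation of a surface or of a polygon is {\it good} if all its angles are
less than $\pi/2+\eps$.
\end{defn}

\begin{defn}
A {\it cut} is a spanning tree $T$ of the graph of $L$. The {\it $L$-unfolding}
$U_T$ is obtained by placing the triangles in the plane, preserving orientation,
so that they remain glued along all edges not in $T$. It {\it overlaps} if the
images of two triangles have a common interior point.
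\end{defn}

Every connected unfolding along edges of $L$ is of this form: choose a spanning
tree among its gluings. Up to a motion, $U_T$ depends continuously on the edge
lengths. Hence overlapping, like goodness, survives small changes of the
lengths.

\begin{defn}
Choose a root of $T$ and direct all edges towards it. A vertex $v$ is
{\it upstream} of $y$ if the directed path from $v$ contains $y$; we allow
$v=y$. The set of such vertices is $T_y$. An edge $y\to x$ of $T$ has a left and
a right image in $U_T$, belonging to the triangles on its left and right. We
denote by $h_y$ the orientation-preserving motion that takes the left image to
the right one.
\end{defn}

\begin{defn}
Let $c$ be a point of the plane. A directed segment $y\to x$ is
{\it $c$-admissible} if
$$\langle x-y,\;y-c\rangle\ge 0 .$$
A path is $c$-admissible if all its edges are. The distance from $c$ strictly
increases along such a path (compare the radially monotone paths of
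\cite{OR16}).
\end{defn}

\begin{defn}
Let $Q$ be a triangulated polygon. A {\it forest over $Q$} is a finite directed
graph $F$, with vertices placed in the plane, such that:\\
1. $F$ has no directed cycles, and at most one edge leaves each vertex;\\
2. all vertices of $Q$ are vertices of $F$;\\
3. an edge of $F$ leaves each interior vertex of $Q$, and it is an edge of $Q$.

Suppose that some interior vertices of $Q$ are marked as {\it sources}. If a
vertex $y$ has sources upstream in $F$, let $c_y$ be their barycenter. The
forest is {\it admissible} if each edge leaving such a vertex $y$ is
$c_y$-admissible.
\end{defn}

This is Tarasov's condition with equal weights. The forest may have further
vertices and edges, placed arbitrarily. They will account for cuts which leave a
gadget and come back.

We shall describe triangulations of polygons by listing triangles. Each list is
combinatorially a disk with the required boundary. To see that it is a
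triangulation, it is enough to check that all triangles are positively oriented,
since then every generic point is covered once, by counting degree.

\section{A criterion for overlapping}

Lemma~\ref{rot} and Theorem~\ref{crit} are a version of the criterion of
\cite{Tar}; see also \cite{BG}. We prove it in the form we need, in which the
surface may vary and need not be nearly flat as a whole.

\begin{lemma}\label{rot}
The motion $h_y$ is a composition of clockwise rotations, one for each
$v\in T_y$, through the angle $\curv(v)$ about an image of $v$ in $U_T$.
\end{lemma}

\begin{proof}
Let $y_1\to y,\dots,y_d\to y$ be the incoming edges, listed counterclockwise
from the outgoing edge. Together with that edge they divide the triangles at $y$
into sectors $\sigma_0,\dots,\sigma_d$. Apply $h_{y_1}^{-1}\cdots h_{y_j}^{-1}$
to the image of $\sigma_j$. This glues the sectors into one sector of angle
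$2\pi-\curv(y)$. Therefore $h_{y_1}^{-1}\cdots h_{y_d}^{-1}h_y$ is the clockwise
rotation through $\curv(y)$ about the image of $y$ in $\sigma_0$. The lemma
follows by induction.
\end{proof}

In particular, an edge with only flat vertices upstream does not open.

\begin{thm}\label{crit}
Consider a sequence of unfoldings, possibly of different surfaces. In each of
them take an edge $y\to x$ of the cut and a triangle incident to it. Suppose
that:\\
1. the image of the triangle tends to a non-degenerate triangle, and its
vertices $y,x$ tend to $\bar y,\bar x$;\\
2. $T_y$ has a fixed number $k\ge1$ of non-flat vertices, all of the same
curvature $\beta>0$, and $\beta\to0$;\\
3. the centers of the corresponding $k$ rotations tend to points with barycenter
$c$.\\
If $\bar y\to\bar x$ is not $c$-admissible, then all but finitely many of the
unfoldings overlap.
\end{thm}

\begin{proof}
Choose an interior point $\bar z$ of the segment $\bar y\bar x$ with
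$\langle\bar x-\bar y,\bar z-c\rangle<0$. Take points $z\to\bar z$ on the side
$yx$ of the image of our triangle. By Lemma~\ref{rot},
$$h_y^{\pm1}(z)=z\mp k\beta\,\I(\bar z-c)+o(\beta).$$
The vector $-\I(\bar z-c)$ has positive inner product with the left normal
$\I(\bar x-\bar y)$. So if our triangle is the left one, $h_y(z)$ eventually
lies in the interior of its image. But $h_y(z)$ belongs to the image of the
right triangle, and hence the two interiors meet. If our triangle is the right
one, use $h_y^{-1}(z)$.
\end{proof}

To create small curvatures we use Luo's vertex scaling \cite{Luo}.

\begin{lemma}\label{perturb}
Every sufficiently small change of the curvatures of a surface which preserves
their sum can be realized by a change of the edge lengths. The latter change
tends to zero with the former.
\end{lemma}

\begin{proof}
Multiply the length of each edge $uv$ by $e^{(t_u+t_v)/2}$. By the law of
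cosines, the differential of $\curv(u)$ at $t=0$ is
$$\frac12\sum_{v\sim u}(\cot\varphi_{uv}+\cot\varphi'_{uv})(t_u-t_v),$$
where $\varphi_{uv},\varphi'_{uv}$ are the angles opposite to $uv$. This
operator is symmetric, and its quadratic form is $\int|\nabla t|^2$ for the
piecewise linear extension of $t$. So its kernel consists of the constants, and
its image is the space of vectors with zero sum. Apply the inverse function
theorem on that space.
\end{proof}

\section{Construction of the gadgets}

The goal of this section is the trap.

\begin{thm}\label{trap}
There is a good triangulation $Q$ of a square, with three sources
$A_1,A_2,A_3$, such that no forest over $Q$ is admissible.
\end{thm}

We need three tools: the pointer, a way to insert a gadget at a vertex, and a
way to turn a path into a lane which admissible paths cannot leave.

\begin{lemma}[The pointer]\label{pointer}
There is a good triangulation $K$ with an interior vertex $O=0$ and the
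following properties.\\
1. $K$ is obtained from a triangulation of $[-1,1]^2$ by moving the boundary
vertex $(1,0)$ slightly to the right, to a point $E$. The two boundary edges at
$E$ make angles less than $\gamma$ with the vertical.\\
2. An $O$-admissible path in $K$ starting at $O$ contains no boundary vertex
other than $E$.\\
3. No edge of $K$ leaving $E$ is $O$-admissible.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $m$ be a large even number and $\delta=\pi/m$. For $0\le r\le m$, the
{\it ring} $r$ is the regular polygon with vertices
$$z_{r,j}=2^re^{\I j\delta},\qquad j\in\mathbb Z/2m .$$
Add the points $O$ and $b=\I\delta$. Inside ring $0$, join $b$ to $O$ and to
$z_{0,0},\dots,z_{0,m+1}$, and join $O$ to $z_{0,m+1},\dots,z_{0,2m}$. Between
rings $r$ and $r+1$ take the triangles
$$z_{r,j}\,z_{r+1,\max(j-1,0)}\,z_{r,j+1},\qquad
z_{r+1,j}\,z_{r+1,j+1}\,z_{r,\min(j+2,m)}$$
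for $0\le j<m$, together with their reflections in the real axis.

The two triangles on the edge $Ob$ have angles $\pi/2$ and $\pi/2+\delta$ at
$O$. Every other triangle has a ring edge as its base, and its other two sides
deviate from the radial direction at the base by $O(\delta)$. So for large $m$
we have a good triangulation.

\item Consider an $O$-admissible path from $O$. Ring edges are chords of circles
about $O$, so they are not admissible in either direction. Edges ending nearer
to $O$ than they start are not admissible either. The vertex $z_{0,m}=-1$ is not
joined to $O$, and
$$\langle z_{0,m}-b,\;b\rangle=-\delta^2<0 .$$
Hence the path arrives at ring $0$ at an index $j$ with $|j|<m$, and afterwards
advances by one ring at each step.

If $|j|<m$, all neighbors $z_{r+1,j'}$ of $z_{r,j}$ satisfy
$|j'|\le\max(|j|-1,0)$. So the path can arrive at ring $m$ only at $z_{m,0}$.

\item Scale by $2^{-m}$. The horizontal and vertical lines through the vertices
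of the last ring divide the rest of $[-1,1]^2$ into right triangles and
rectangles. Cut each rectangle by a diagonal. Finally, move $z_{m,0}=(1,0)$
slightly to the right, keeping the triangulation good and property 1 true. All
neighbors of the new point $E$ lie strictly to its left, which gives property 3.
Property 2 follows from step 2.\qedhere
\end{enumerate}
\end{proof}

Let $v$ be a flat vertex of degree four, with neighbors $w_0,\dots,w_3$. Suppose
that, in some Cartesian coordinates centered at $v$, its edges deviate from the
four half-axes by at most $\gamma$, with $w_0$ corresponding to the positive
real one. Let $X$ be $K$ or a good triangulation of a square $[-s,s]^2$. To
{\it insert} $X$ at $v$, replace $v$ by a small homothetic copy of $X$, and join
each $w_j$ to all vertices on the side of this copy which faces $w_j$. When
$X=K$, the only edge at $E$ outside the copy is $Ew_0$. We say that the pointer
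is {\it aimed at} $w_0$.

\begin{lemma}\label{insert}
If the triangulation was good and the copy is small enough, then insertion gives
a good triangulation.
\end{lemma}

\begin{proof}
Let the size of the copy tend to zero. The four triangles formed by
$w_j,w_{j+1}$ and a corner of the copy tend to the old triangles at $v$. Any
other triangle outside the copy has a boundary edge of the copy as its base and
some $w_j$ as its apex. Its apex angle tends to $0$, and its base angles tend to
limits within $2\gamma$ of $\pi/2$. So all these triangles are eventually
positively oriented and good.
\end{proof}

Now let $\Gamma=v_0v_1\dots v_k$ be a simple path through interior vertices of a
good planar triangulation. Suppose that for $0<j<k$ we are given a unit vector
$u_j$ making angles less than $\gamma$ with $v_j-v_{j-1}$ and $v_{j+1}-v_j$. For
a small $w>0$ put
$$v_j^{\pm}=v_j+w\,e^{\pm\I(\pi/2+\gamma)}u_j\quad(0<j<k),\qquad
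v_0^\pm=v_0,\quad v_k^\pm=v_k .$$
In the triangles at $v_j$, replace $v_j$ by $v_j^+$ on the left of $\Gamma$ and
by $v_j^-$ on the right. Fill the gap with the triangles
$$v_jv_{j+1}v_j^\pm\quad(1\le j\le k-1),\qquad
v_j^\pm v_{j+1}v_{j+1}^\pm\quad(0\le j\le k-2).$$
We call this {\it making $\Gamma$ a lane}.

\begin{lemma}\label{lane}
For small $w$ the result is a good triangulation, and for $0<j<k$ every edge
leaving $v_j$, except $v_jv_{j+1}$, has negative inner product with $u_j$. As
$w\to0$, every edge at $v_j^+$ except $v_j^+v_j$ tends to an old edge at $v_j$
lying on $\Gamma$ or on its left.
\end{lemma}

\begin{proof}
The modified triangles tend to the old ones. Each added triangle has one side of
length $w$, and its other two sides tend to an edge of $\Gamma$. The short side
points to the proper side of this edge and deviates from its normal by less than
$2\gamma$. So the added triangles are positively oriented and good for small
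$w$.

The neighbors of $v_j$ other than $v_{j+1}$ are $v_j^\pm$, $v_{j-1}$ and
$v_{j-1}^\pm$. The first two are seen at the angle $\pi/2+\gamma$ from $u_j$,
and the others at an angle greater than $\pi-\gamma$ when $w$ is small. The last
assertion is immediate from the list of triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trap}]
Indices are taken modulo $3$. Let $x_1=0$, $x_2=1$, $x_3=e^{\I\pi/3}$. In steps
1 and 2 we describe the objects with index $1$. The others are obtained by the
rotations of the triangle $x_1x_2x_3$.

\begin{enumerate}
\item {\it Three routes.} Let $\rho>0$ be small compared with $\gamma$, and put
$$a=e^{-\I(\pi/6+\gamma/4)},\qquad A_1=-\rho a,\qquad
\lambda=1+e^{\I\gamma/2}.$$
The route $\Gamma_1$ starts at $-2\rho a$ and goes straight through $A_1$ to
$x_1$. Then it follows the polygonal spiral with vertices
$A_1+\rho a\lambda^k$, $k=0,1,\dots$, until it first meets the ray from $A_1$
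through $x_2$. Finally it follows this ray to $x_2$.

Each edge of the spiral starts at the angle $\gamma/2$ to the radial direction
from $A_1$, and ends at the angle $\gamma/4$. Since $\arg\lambda=\gamma/4$, the
number of these edges is bounded independently of $\rho$. So the spiral has
diameter $O(\rho)$, and $\Gamma_1$ tends to the side $x_1x_2$ as $\rho\to0$.

The two edges of $\Gamma_1$ at $x_1$ leave it in the directions
$-\pi/6+\gamma/4$ and $5\pi/6-\gamma/4$. The edges after $x_1$ have directions
between $-\pi/6$ and $\gamma$. Near $x_1$, the route $\Gamma_3$ is the segment
from $x_1$ towards $A_3$, of direction $\pi/3+O(\rho)$. Consequently, for small
$\rho$:
\begin{itemize}
\item[(i)] $\Gamma_3\cap\Gamma_1=\{x_1\}$, and $\Gamma_3$ arrives from the left
of $\Gamma_1$;
\item[(ii)] every direction at $x_1$ on $\Gamma_1$ or on its left makes an angle
less than $\pi/2-\gamma/8$ with $A_3-x_1$;
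\item[(iii)] all points of the segment $A_1x_1$ except $x_1$ are nearer to $A_3$
than $x_1$ is.
\end{itemize}
Here (iii) follows from (ii), since the segment has length $\rho$.

\item {\it Twelve barriers.} Let $M_1=(A_1+A_2)/2$. Take two segments with
{\it center} $A_1$ and two with center $M_1$:
$$A_1+[0.95,\,1.1]\,e^{\pm\I\pi/6},$$
$$M_1+[0.45,\,1.1]\,e^{\I\pi/6},\qquad M_1+[0.45,\,1.1]\,e^{-\I\pi/2}.$$
In the limit $\rho=0$ the twelve barriers lie in the three disjoint open
half-strips erected outwards on the sides of $x_1x_2x_3$. Four of them lie over
the side $x_1x_2=[0,1]$. One projects to the point $1/4$, and one projects into
$[0.82,0.96]$. The other two project to $1/2$, at distances less than $0.24$ and
at least $0.45$ from the side. So for small $\rho$ the barriers are disjoint
from each other and from the routes. Fix such a $\rho$, small enough also for
the approximations in step 4.

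\item {\it The triangulation.} By Bishop's theorem \cite{Bis}, every finite
planar straight-line graph has a conforming triangulation with all angles at
most $\pi/2$. Conforming means that the vertices of the graph are vertices of
the triangulation, and its edges are unions of edges. Apply this to the routes,
the barriers and the boundary of $[-5,5]^2$, with the $A_i$ among the vertices.
Shorten $\Gamma_i$ so that it starts at the vertex preceding $A_i$.

Make the barriers and the routes into lanes, one after another. On a barrier let
$u_j$ point away from its center. On $\Gamma_i$ let $u_j$ point away from $A_i$,
and at $A_i$ itself along $\Gamma_i$. By (i), in this process the end of
$\Gamma_i$ moves from $x_{i+1}$ to $x_{i+1}^+$.

Now $A_i$ has degree four, and its edges deviate from two perpendicular axes by
at most $\gamma$. Insert at $A_i$ a pointer aimed at the next vertex of
$\Gamma_i$. We keep the name $A_i$ for its center.

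Each width and each pointer is chosen so small that all strict inequalities
obtained before remain true. Indeed, at an inner vertex of another lane, a later
operation only replaces a neighbor by one or several points close to it. By
Lemmas~\ref{insert} and~\ref{lane} we obtain a good triangulation $Q$.

\item {\it Admissible paths.} Let $\Lambda_i$ consist of the vertices of the
$i$-th pointer, the subsequent vertices of $\Gamma_i$ up to $x_{i+1}^+$, and
$x_{i+1}$. Let $I_i\subset\Lambda_i$ be the part before $x_i$, including the
pointer. Then $\Lambda_i\cap\Lambda_{i+1}=\{x_{i+1}\}$. The following holds for
directed paths in any forest over $Q$.
\begin{itemize}
\item[(a)] An $A_i$-admissible path from $A_i$ runs in $I_i$ until it reaches
$x_i$, and then in $\Lambda_i$ until it reaches $x_{i+1}$, unless it ends
earlier.
\item[(b)] An $A_i$-admissible path from $x_{i+1}$ does not reach $I_{i+1}$.
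\item[(c)] If $c=A_i$ or $c=M_i$, a $c$-admissible path from $x_{i+1}$ does not
reach $\Lambda_{i+2}$.
\end{itemize}

For (a), Lemmas~\ref{pointer} and~\ref{lane} bring the path to $x_{i+1}^+$. By
(ii) and the last assertion of Lemma~\ref{lane}, it can continue only to
$x_{i+1}$. Statement (b) follows from (iii).

For (c), let $i=1$ and suppose that such a path ends in $\Lambda_3$. This set is
close to the side $x_3x_1$, so the distance from $c$ along the path stays
between $|x_2-c|$ and $1.05$. By induction all vertices of the path are interior
vertices of $Q$, and all its edges are edges of $Q$. The number $|x_2-c|$ is
close to $1$ for $c=A_1$ and to $1/2$ for $c=M_1$. In both cases it exceeds the
distance from $c$ to its two barriers.

Seen from $c$, the path starts at an argument close to $0$. It ends at an
argument close to $\pi/3$ if $c=A_1$, and close to $[\pi/2,\pi]$ if $c=M_1$.
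Hence it meets a barrier with center $c$, and so contains an inner vertex of
this barrier. By Lemma~\ref{lane} it then stays on the barrier until the
distance is $1.1$. This is a contradiction.

\item {\it The first junction.} Suppose that $F$ is an admissible forest over
$Q$. Let $F_i$ be its maximal directed path from $A_i$. Call a vertex
{\it shared} if it lies on at least two of these paths. The {\it private part}
of $F_i$ runs from $A_i$ to its first shared vertex, or is all of $F_i$ if there
is none. The private part is $A_i$-admissible.

Shared vertices exist: otherwise, by (a), both $F_1$ and $F_2$ would contain
$x_2$. Take a shared vertex $z$ with no other shared vertex upstream. After a
cyclic change of indices, $z$ is the end of the private parts of $F_1$ and
$F_2$. We claim that $z=x_2$.

Suppose that the private part of $F_2$ does not contain $x_2$. Then $z\in I_2$,
so $z\notin\Lambda_1$. By (a), $F_1$ passes $x_2$ before $z$. This contradicts
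(b).

Suppose that $F_2$ passes $x_2$ strictly before $z$. Then $x_2$ is not shared,
so $x_2\notin F_1$. By (a), $z\in\Lambda_1\setminus\{x_2\}$, and thus
$z\notin\Lambda_2$. So the private part of $F_2$ passes $x_3$ and then reaches
$\Lambda_1$. This contradicts (c), and the claim follows.

\item {\it The third path.} The vertex $x_1$ precedes $z=x_2$ on $F_1$, so
$x_1\notin F_3$. By (a), $F_3$ has a first shared vertex $y$, and
$y\in\Lambda_3\setminus\{x_1\}$. Up to $x_2$, the paths $F_1$ and $F_2$ lie in
$\Lambda_1\cup I_2$, which does not contain $y$. Hence $y$ lies on their common
continuation after $x_2$.

No vertex of this continuation before $y$ lies on $F_3$, since it would precede
$y$ on $F_3$. So the edges from $x_2$ to $y$ have exactly the sources $A_1,A_2$
upstream. They form an $M_1$-admissible path from $x_2$ to $\Lambda_3$, contrary
to (c).\qedhere
\end{enumerate}
\end{proof}

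\section{Proof of the main theorem}

\begin{thm}\label{main}
For every $\eps>0$ there are a convex polyhedron $P\subset\mathbb R^3$ with
non-empty interior and a simplicial triangulation $L$ of its surface such
that:\\
1. the vertices of $L$ are exactly the vertices of $P$, and the edges of $L$ are
shortest paths;\\
2. all angles of $L$ are less than $\pi/2+\eps$;\\
3. every $L$-unfolding of $P$ overlaps.
\end{thm}

\begin{proof}
\begin{enumerate}
\item {\it The surface.} Let $S_n$ be the doubly covered regular $n$-gon of
circumradius $1$. Its corners $O_1,\dots,O_n$ have curvature $4\pi/n$. Let
$N,N'$ be the centers of the two sheets. On one side of the polygon mark the
midpoint $q$ and the two quarter points. On each other side mark the midpoint.
Join all marked points and all corners to $N$ and $N'$.

Together with the rim, this gives a triangulation with all angles at most
$\pi/2+\pi/n$. Each triangle contains exactly one of $q,O_1,\dots,O_n$. At $q$
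there are four right angles. At $O_i$ there are four angles equal to
$(1-2/n)\pi/2$.

\item {\it Inserting the gadgets.} Insert the trap $Q$ at $q$. At each $O_i$ we
insert a pointer $K_i$ aimed at $N$, as follows. A neighborhood of $O_i$ is a
cone. Send the vertex $re^{\I\varphi}$ of $K$ to the point of this cone with
polar coordinates
$$\bigl(\tau r,\ (1-2/n)\varphi\bigr),$$
where $\tau>0$ is small and the angle is measured from $O_iN$. Join the images
of adjacent vertices by shortest paths. The four half-axes correspond to the
four old edges at $O_i$. Join each old neighbor of $O_i$ to all vertices on the
corresponding side of $K_i$.

As $n\to\infty$, each triangle of $K_i$, developed together with the apex and
scaled by $1/\tau$, tends to the corresponding triangle of $K$. So for large $n$
the triangles of $K_i$ are positively oriented and good. Also, each boundary
edge of $K_i$ deviates by less than $2\gamma$ from the perpendicular to the
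corresponding old edge. For each such $n$, the proof of Lemma~\ref{insert} shows
that a sufficiently small $\tau$ gives a good triangulation $L$ of $S_n$. Its
only non-flat vertices are $O_1,\dots,O_n$.

From now on all cuts are rooted at $N$.

\item {\it The pointers work on the cones.} We claim that the following holds
for large $n$.

{\it Let $U_T$ be non-overlapping. Suppose that a directed path of $T$ from
$O_i$, with last edge $y\to x$, consists of edges of $K_i$, and that $O_i$ is
the only non-flat vertex in $T_y$. Then the edge of $K$ corresponding to
$y\to x$ is $O$-admissible.}

The side branches of $T$ entering this path at or before $y$ contain only flat
vertices, so they do not open. Hence $O_i$ has a single image, and $U_T$
develops each bank of the path continuously, starting from this image. The path
lies in the cone with apex $O_i$. So a triangle of $K_i$ incident to $yx$ has
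the same position relative to $O_i$ in $U_T$ as it has in the cone.

If the claim failed for infinitely many $n$, it would fail infinitely often for
the same directed edge of $K$. Scale these unfoldings by $1/\tau$ and move them
so that the image of $O_i$ is $0$ and the image of the incident triangle tends
to a triangle of $K$. Theorem~\ref{crit}, with $k=1$, $\beta=4\pi/n$ and $c=0$,
gives an overlap. This proves the claim. Fix $n$ for which it holds.

\item {\it The cut contains a star.} Let $U_T$ be non-overlapping, and let
$\Sigma_i$ be the path of $T$ from $O_i$ to $N$. Before $\Sigma_i$ meets another
$\Sigma_j$, its vertices have no non-flat vertex upstream except $O_i$. By step
3 and Lemma~\ref{pointer}, applied edge by edge, this initial part of $\Sigma_i$
can leave $K_i$ only along the edge $EN$. So the first vertex of $\Sigma_i$
lying on another $\Sigma_j$ belongs to $K_i\cup\{N\}$.

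Among the vertices lying on at least two of the paths, take one with no other
such vertex upstream. It belongs to $K_i\cup\{N\}$ and to $K_j\cup\{N\}$ for
some $i\ne j$, so it is $N$. But all vertices are upstream of $N$. Therefore the
paths meet only at $N$. Their union $\Sigma$ has all its vertices in
$K_1\cup\dots\cup K_n\cup\{N\}$, and so it is disjoint from the trap.

\item {\it Switching on the trap.} By Lemma~\ref{perturb}, for small $\beta>0$
we can change the edge lengths so that $A_1,A_2,A_3$ get curvature $\beta$, the
curvature of $O_1$ decreases by $3\beta$, and the other curvatures do not
change. Let $U_T(\beta)$ be the unfolding of this surface along $T$. We show
that, for every cut $T$, it overlaps for all sufficiently small $\beta>0$.

This is clear if $U_T(0)$ overlaps. Otherwise step 4 applies. An edge of $T$
outside $\Sigma$ has no $O_i$ upstream, so it does not open in $U_T(0)$. Hence
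every vertex outside $\Sigma$ has a single image in $U_T(0)$, and the image of
the trap is a similar copy of $Q$. Identify this copy with $Q$.

Delete the vertices of $\Sigma$ from $T$ and place the other vertices at their
images. We get a forest over $Q$. By Theorem~\ref{trap} it has an edge $y\to x$,
with $k\ge1$ sources upstream, which is not $c_y$-admissible. For $\beta>0$
these $k$ sources are the only non-flat vertices of $T_y$. Since
$U_T(\beta)\to U_T(0)$, Theorem~\ref{crit} shows that $U_T(\beta)$ overlaps for
all small $\beta>0$.

There are finitely many cuts, so one $\beta$ serves for all of them. Apply
Lemma~\ref{perturb} again, to give each remaining flat vertex a much smaller
positive curvature at the expense of $O_1$. All unfoldings still overlap, and
$L$ is still good. The total change of the lengths can be made as small as we
like.

\item {\it The edges are shortest paths.} On $S_n$ every edge of $L$ is the
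unique shortest path between its ends, provided the gadgets are small. For the
trap this is clear. An edge of $K_i$ is radial or subtends less than half of the
cone angle, so it has this property too. Every other edge is a straight segment
in one closed sheet, which either has an end in the open sheet or lies on a side
of the polygon. For these edges the claim follows by projecting both sheets to
the plane.

Now let the change of the lengths tend to zero. Shortest paths between the ends
of an edge $uv$ then tend to this edge. Such a path leaves $u$ radially, in a
direction close to that of $uv$. So it runs straight in a triangle incident to
$uv$ until it comes close to $v$. Near $v$ it must be radial to $v$, and hence
it coincides with $uv$. Thus the edges remain shortest paths after a
sufficiently small change.

\item {\it The polyhedron.} All curvatures are now positive, so Alexandrov's
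theorem applies. It remains to exclude a doubly covered polygon. On such a
polygon the intrinsic distances between vertices are the distances between
points of a plane.

On $S_n$ the five points $N,N',O_1,O_2,O_3$ do not embed isometrically in the
plane. Indeed, $N$ and $N'$ are distinct, but both would be the circumcenter of
the non-degenerate triangle $O_1O_2O_3$. By compactness, the same is true after
a small change of the metric. So our surface bounds a convex polyhedron $P$ with
non-empty interior.\qedhere
\end{enumerate}
\end{proof}

\section{The bound $\pi/2$}

We finish with three elementary facts. The first is the quadrant argument of
Lubiw and O'Rourke \cite{LO}.

\begin{prop}\label{limits}
Let $X$ be a triangulation of a convex polygon.\\
1. If all angles of $X$ are at most $\pi/2$, then for any choice of sources
there is an admissible forest over $X$.\\
2. If $X$ is Delaunay and $O$ is a vertex, then every vertex can be reached from
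$O$ by an $O$-admissible path.\\
3. If $X$ has exactly three boundary vertices and at least one interior vertex,
then it has an angle of at least $2\pi/3$.
\end{prop}

\begin{proof}
\begin{enumerate}
\item At every interior vertex choose an edge pointing into the closed first
quadrant. The sum of the coordinates increases along these edges, so there are
no cycles. For a chosen edge $y\to x$, both $x-y$ and $y-c_y$ lie in the first
quadrant, so their inner product is non-negative.

\item Let $x\ne O$. By induction on the distance from $O$, it is enough to find
an $O$-admissible edge ending at $x$. If the segment $xO$ starts along an edge,
take that edge. Otherwise it crosses the side $ww'$ of a triangle $xww'$. The
point $O$ is not inside the circumcircle of this triangle, so
$\angle Owx+\angle Ow'x\ge\pi$. Hence $w\to x$ or $w'\to x$ is $O$-admissible.

\item Choose an edge $ab$ and a vertex $v\ne a,b$ with the largest angle
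$\angle avb$. This angle is at least $2\pi/3$, because an interior vertex sees
one of the three sides at such an angle. Let $abw$ be the triangle on the same
side of $ab$ as $v$, and suppose that $w\ne v$. The point $w$ is not in the
triangle $abv$, since otherwise $\angle awb>\angle avb$. So, after exchanging
$a$ and $b$ if necessary, $av$ crosses $bw$. Then $\angle bvw>\angle bva$, a
contradiction. Thus $v=w$, and $\angle avb$ is an angle of $X$.\qedhere
\end{enumerate}
\end{proof}

By Theorem~\ref{trap} and part 1, a triangulated convex polygon with all angles
at most $\theta$ and with no admissible forest exists if and only if
$\theta>\pi/2$. Part 3 shows that planar gadgets enclosed in triangles cannot
approach this threshold. Part 2 shows that a Delaunay triangulation of a convex
polygon cannot act as a pointer. So a counterexample to Bobenko's conjecture
itself, if there is one, needs a different construction.

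\end{document}
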